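\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Almost exponentially many positive solutions concentrating at one point for a class of quasilinear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We count the positive solutions of
\[
-\Delta_\Phi u+V(\e x)\phi(|u|)u=f(u)\quad\text{in }\R^N\quad(N\ge2).
\]
Let $x_0$ be any nondegenerate critical point of $V$ with Morse index at least two. For every $\kappa<1$ and all small $\e$, we find at least $\exp(\e^{-\kappa})$ pairwise noncongruent positive solutions which concentrate at $x_0$. We assume that the operator is smooth and nondegenerate, and that the limit problem has a nondegenerate radial solution. The result covers the equation $-\e^2\Delta u+V(x)u=u^p$ for every subcritical $p>1$.
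\end{abstract}

\section{Introduction}

The subject of this article is the number of positive solutions, for small $\e>0$, of the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_\Phi u+V(\e x)\phi(|u|)u=f(u)\quad\text{in }\R^N,\\
u\in W^{1,\Phi}(\R^N).
\end{cases}\tag{$P_\e$}
\end{equation}
Here $N\ge2$, $\Phi(t)=\int_0^{|t|}\phi(s)s\,ds$ is an N-function and $\Delta_\Phi u=\dv(\phi(|\nabla u|)\nabla u)$. Three choices of $\Phi$ serve as models.

\medskip
\noindent{\it Schr\"odinger equation:} $\Phi(t)=\frac12t^2$.\\
{\it Nonlinear elasticity:} $\Phi(t)=(1+t^2)^q-1$, $q>1$.\\
{\it The $(2,q)$-Laplacian:} $\Phi(t)=\frac12t^2+\frac1q|t|^q$, $q>3$.
\medskip

Most of the literature deals with the first model. For a power nonlinearity it is equivalent to
\begin{equation}\label{NLS}
-\e^2\Delta u+V(x)u=u^p,\qquad u\in H^1(\R^N),\quad u>0,
\end{equation}
where $p>1$ and $(N-2)p<N+2$. One line of research estimates the number of solutions through the topology of $V$, often under the following hypothesis.

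\medskip
\noindent{\bf Condition $(V_0)$} (Rabinowitz \cite{R}):
\[
0<V_0:=\inf_{\R^N}V<V_\infty:=\liminf_{|x|\to\infty}V(x).
\]
Let $M=\{V=V_0\}$, and let $M_\delta$ be its closed $\delta$-neighborhood. Cingolani and Lazzo \cite{CL} found $cat_{M_\delta}(M)$ solutions of \eqref{NLS}, where $cat$ is the Lusternik--Schnirelmann category. Related bounds are in \cite{AMS,CJT}. Alves and Silva \cite{AS}, whose paper is our starting point, obtained the same bound for \eqref{P}. They treated local wells and multi-peak solutions in \cite{AS2,AS3}. None of these bounds depends on $\e$.

A second line of research looks near a single critical point $x_0$ of $V$. If $x_0$ is nondegenerate, exactly one single-peak solution of \eqref{NLS} concentrates there \cite{FW,Oh,Gr}. Kang and Wei \cite{KW} discovered that any fixed number of peaks can collapse to a strict local maximum. Clusters at saddle points were built by D'Aprile and Ruiz \cite{DR}, and clusters for general nonlinearities by Byeon and Tanaka \cite{BT}. For the analogous Neumann problem in a bounded domain, Lin, Ni and Wei \cite{LNW} and Ao, Wei and Zeng \cite{AWZ} let the number of peaks grow. They obtained $c(\e|\log\e|)^{-N}$ and $c\e^{-N}$ solutions respectively, one for each number of peaks. Infinitely many solutions are known when $V$ is periodic \cite{CZR} or has a suitable slowly decaying tail \cite{WY,DWY}, but their peaks do not stay in a bounded set.

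As far as we know, no lower bound growing faster than a power of $1/\e$ has been proved for the number of geometrically distinct positive solutions concentrating at a nondegenerate critical point, even for \eqref{NLS}. We show that this number is in fact almost exponentially large as soon as $V$ decreases in two directions. In the hypotheses below, $\alpha\in(0,1)$ is fixed.

\begin{flushleft}\textbf{Conditions on $\phi$, $f$ and $V$:}\end{flushleft}
\begin{itemize}
\item[$(\phi)$] The function $\xi\mapsto\Phi(|\xi|)$ is in $C^{3,\alpha}_{loc}(\R^N)$, and its Hessian is positive definite at every point.
\item[$(f)$] $f\in C^{1,\alpha}_{loc}(\R)$, and $f(t)=0$ for $t\le0$.
\item[$(V)$] $V\in C^2(\R^N)$ is bounded together with its first and second derivatives, and $\inf V>0$.
\end{itemize}

\begin{flushleft}\textbf{Condition on the limit problem at $x_0$:}\end{flushleft}
\begin{itemize}
\item[$(U)$] The equation $-\Delta_\Phi U+V(x_0)\phi(U)U=f(U)$ has a positive radial solution $U\in C^2(\R^N)$ with $U,\nabla U\to0$ at infinity. The kernel in $H^1(\R^N)$ of its linearization at $U$ is spanned by $\partial_1U,\dots,\partial_NU$.
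\end{itemize}

We call two functions \emph{congruent} if they differ by an isometry of $\R^N$. Our main result is the following.

\begin{thm}\label{T1}
Assume $(\phi)$, $(f)$ and $(V)$. Let $x_0$ be a nondegenerate critical point of $V$ with Morse index at least two, at which $(U)$ holds. Then, for every $\kappa\in(0,1)$, there is $\e_\kappa>0$ such that for $0<\e<\e_\kappa$ problem \eqref{P} has at least
\[
\exp(\e^{-\kappa})
\]
pairwise noncongruent positive solutions. They all have the same number $K_\e$ of peaks, and they concentrate at $x_0$. More precisely, for each of these solutions $u$ there are points $y_1,\dots,y_{K_\e}$ such that, as $\e\to0$ and uniformly in $u$,
\[
\Big\|u-\sum_iU(\cdot-y_i)\Big\|_\infty\to0,\qquad \min_{i\ne j}|y_i-y_j|\to\infty,\qquad\max_i|\e y_i-x_0|\to0 .
\]
\end{thm}

No symmetry is assumed, and the eigenvalues of $D^2V(x_0)$ may be multiple or resonant. For \eqref{NLS}, condition $(U)$ holds at every point, by the uniqueness and nondegeneracy of the positive radial solution of $-\Delta U+U=U^p$ \cite{K,W}. Hence we have an unconditional statement.

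\begin{corol}\label{C1}
Let $V$ satisfy $(V)$ and have a nondegenerate critical point of Morse index at least two, for instance a nondegenerate local maximum. Then, for every $\kappa<1$ and all small $\e$, equation \eqref{NLS} has at least $\exp(\e^{-\kappa})$ noncongruent solutions concentrating at that point.
\end{corol}

The next corollary shows how far the category can be from the total number of solutions.

\begin{corol}\label{C2}
Assume $(V)$ and $(V_0)$. Let $M$ be connected, with $cat_{M_\delta}(M)\ge2$ for some $\delta>0$. Suppose that, for some $b<V_\infty$, the set $M$ is contractible in $\{V<b\}$ and the critical points of $V$ in $\{V_0<V<b\}$ are nondegenerate. Then, for every $\kappa<1$ and all small $\e$, equation \eqref{NLS} has at least $\exp(\e^{-\kappa})$ solutions.
\end{corol}

Condition $(U)$ also holds for the other two models if $f(t)=\lambda t_+^p$, with $p$ as in \eqref{NLS} and $\lambda$ large. Indeed, with $t=\lambda^{-1/(p-1)}$ and $U=tv$, the limit equation reads
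\[
-\dv(\phi(t|\nabla v|)\nabla v)+V(x_0)\phi(t|v|)v=v_+^p .
\]
The ground state at $t=0$ persists by the implicit function theorem in the radial subspace of $W^{2,2N}(\R^N)$, and the dimension of the kernel cannot increase. The $p$-Laplacian with $p\ne2$ does not satisfy $(\phi)$ and is not covered. We do not claim that the range $\kappa<1$ is optimal.

The proof has a mechanical meaning. Peaks attract one another, and the potential pushes them downhill. A long row of peaks therefore behaves like a heavy chain under tension. Near $x_0$ we find a ring or a tripod of such chains which is in equilibrium, and on part of which the push is almost perpendicular to the chain. On that part an extra peak, a \emph{satellite}, can hang from any link. Each way of placing the satellites gives a solution.

The finite-dimensional reduction goes back to Floer and Weinstein \cite{FW}. The use of weighted norms to handle many peaks comes from \cite{LNW,AWZ}. Chains, junctions and balanced networks of peaks appear in \cite{Ma,AMW,AMPW}, and rings in \cite{WY,DWY}. The new ingredients are the satellites and the construction of a suitable frame for every Hessian. The main technical difficulty is that the error of the reduction at a peak may be far larger than the force exerted on it by $V$. We overcome this by using the stress tensor to write the error as a sum of pair forces which obey the law of action and reaction exactly.

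\section{Preliminaries about configurations and weighted spaces}

Put $v=V(x_0)$. We replace $x$ by $x_0/\e+x/\sqrt v$, divide the equation by $v\phi(0)$, and rename $V$, $f$ and $U$. The equation becomes
\[
P(u):=-\dv\big(\nabla\cL(\nabla u)\big)+V_\e G'(u)-f(u)=0,\qquad V_\e(x)=V(\e x),
\]
where $\cL(\xi)=\Phi(\sqrt v|\xi|)/(v\phi(0))$ and $G=\Phi/\phi(0)$. Now
\[
x_0=0,\qquad V(0)=1,\qquad D^2\cL(0)=\mathrm{Id},\qquad G''(0)=1,\qquad f'(0)=0 .
\]
We write $P_0$ for the same operator with $1$ in place of $V_\e$, and we set
\[
A=-D^2V(0),\qquad m=\int G(U),\qquad I_\e(u)=\int\big(\cL(\nabla u)+V_\e G(u)-F(u)\big),
\]
where $F(t)=\int_0^tf$. For a vector $q\ne0$ we write $\hat q=q/|q|$.

Let $\Lambda=\log(1/\e)$. Fix $\beta\in(0,1)$, $C_0>0$, and a length $L=L_\e$ with $\Lambda\le L\le\e^{\beta-1}$. A configuration $Y=(y_1,\dots,y_K)$ of points of $\R^N$ is \emph{admissible} if
\[
|y_i|<C_0L,\qquad r_{ij}:=|y_i-y_j|>\beta\Lambda\quad(i\ne j).
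\]
A variation $\dot Y=(\dot y_1,\dots,\dot y_K)$ of $Y$ is \emph{tame} if
\[
|\dot y_i|\le L,\qquad|\dot y_i-\dot y_j|\le r_{ij}.
\]
In Sections 2--4, $\e$ is small, $Y$ is admissible, and a dot denotes the derivative along a tame variation. Constants and $o(1)$ terms are uniform in $K$, $Y$, $\dot Y$ and all indices. For a function $g$ of $x$ and $Y$ we put
\[
D_ig=\dot g+\dot y_i\cdot\nabla_xg .
\]
This is the derivative seen by an observer moving with $y_i$. If $g$ decays in $x$, the derivative of $\int g\,dx$ equals $\int D_ig\,dx$ for every $i$.

Set
\[
\beta'=\alpha^2\beta/9,\qquad\eta=\e^{3\beta'},\qquad\mu=1-\beta'/10,
\]
and fix $\nu\in(0,1/2)$ with $\nu^2<\inf V$. With $\rho(x)=\min_i|x-y_i|$, define the weights
\[
\omega=\begin{cases}e^{-\mu\rho},&\rho\le\Lambda^2,\\ e^{-\mu\Lambda^2-\nu(\rho-\Lambda^2)},&\rho\ge\Lambda^2,\end{cases}\qquad\omega_i=(1+|x-y_i|)\,\omega .
\]
For $\varpi=\omega$ or $\varpi=\omega_i$, and $j=0,2$, we use the norms
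\[
\|g\|_{j,\varpi}=\sup_x\frac{\|g\|_{W^{j,2N}(B_1(x))}}{\varpi(x)},\qquad\|(c_1,\dots,c_K)\|_\varpi=\max_k\frac{|c_k|}{\varpi(y_k)} .
\]
The norm $\|g\|_{2,\varpi}$ controls $(|g|+|\nabla g|)/\varpi$. For fixed $\e$ and $K$, the corresponding Banach spaces do not depend on $Y$.

Let $W(x)=\sum_j(1+|x-y_j|)e^{-|x-y_j|}$, and let $W^*(x)$ be the same sum without one point nearest to $x$. The points are $1$-separated, and all but the nearest are at distance at least $\beta\Lambda/2$ from $x$. Hence
\begin{equation}\label{W}
W\le C(1+\rho)^{N+1}e^{-\rho}\le\frac{C\omega}{1+\rho},\qquad W^*\le C\e^{\beta/3}.
\end{equation}
Since $\nabla V$ is bounded, we also have
\begin{equation}\label{Ve}
|V_\e-1|+|D_iV_\e|\le C\e^\beta(1+\rho).
\end{equation}

Finally we need a partition of unity. Take a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
\[
\vartheta_i=\prod_{j\ne i}\vartheta(|x-y_i|-|x-y_j|),\qquad\chi_i=\vartheta_i\Big/\sum_j\vartheta_j .
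\]
The denominator is at least $1$. The function $\chi_i$ is smooth in $(x,Y)$ and equals $1$ for $|x-y_i|\le\beta\Lambda/2-1$. Moreover,
\begin{equation}\label{supp}
|x-y_i|\le\rho(x)+1\quad\text{on }\supp\chi_i .
\end{equation}
Only the points within distance $\rho(x)+1$ of $x$ contribute to the derivatives of the $\chi_j$ at $x$, and there are at most $C(1+\rho)^N$ of them. So, on $\supp\chi_i$, the functions $\nabla\chi_j$, $D_i\chi_j$ and $D_i\nabla\chi_j$ are bounded by $C(1+|x-y_i|)^C$.

\section{Autonomous case}

We first describe the tail of $U$ and the force between two of its translates.

\begin{lem}\label{LU}
Let $h=-\Delta U+U$. Then $|D^jU|\le Ce^{-|x|}$ for $j\le3$, and $|h|+|\nabla h|\le Ce^{-(1+\alpha)|x|}$. Moreover,
\[
\int h(x)\nabla U(x-y)\,dx=\psi(|y|)\,\hat y,
\]
where $\psi$ is $C^1$, $\psi(r)>0$ for large $r$, and $\psi'(r)/\psi(r)\to-1$ as $r\to\infty$.
\end{lem}

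\begin{proof}
Write $P_0=-\Delta+1+\mathcal N$. Here $\mathcal N(u)$ is a $C^{1,\alpha}_{loc}$ function of $(u,\nabla u,D^2u)$ which vanishes at the origin together with its differential. Thus $h=-\mathcal N(U)$.

The function $U$ solves a linear equation $-a^{jk}\partial_{jk}U+cU=0$ with $(a^{jk})\to\mathrm{Id}$ and $c\to1$ at infinity. By comparison, $C_\delta^{-1}e^{-(1+\delta)|x|}\le U\le C_\delta e^{-(1-\delta)|x|}$ for every $\delta>0$. Interior estimates bound the derivatives of $U$ up to order three at $x$ by $C\sup_{B_1(x)}U$. In particular $h=O(e^{-(1+\alpha/2)|x|})$.

Let $\Gamma$ be the decaying fundamental solution of $-\Delta+1$, and let $\mathcal I$ be the spherical mean of $e^{x_1}$. For a continuous radial function $g=O(e^{-(1+\alpha/2)|x|})$, variation of constants gives
\[
(\Gamma*g)(r)=\Gamma(r)\int_{|x|<r}g\,\mathcal I+\mathcal I(r)\int_{|x|>r}g\,\Gamma=\Gamma(r)\int ge^{x_1}+O(e^{-(1+\alpha/4)r}),
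\]
and the expansion may be differentiated twice. Recall that $\Gamma$, $-\Gamma'$ and $\Gamma''$ are all asymptotic to the same positive multiple of $r^{(1-N)/2}e^{-r}$.

Take $g=h$. We get $U\le Ce^{-|x|}$, and the bounds in the statement follow. The lower bound for $U$ forces $c_0:=\int he^{x_1}>0$. Now take $g=h*h$. Then $h*U=\Gamma*g=c_0^2\Gamma+O(e^{-(1+\alpha/4)r})$, and $\psi=-(h*U)'$ has the required properties.
\end{proof}

Put $U_i=U(\cdot-y_i)$, $h_i=h(\cdot-y_i)$ and $w=\sum_iU_i$. We have $D_iU_j=(\dot y_i-\dot y_j)\cdot\nabla U_j$ and $r_{ij}\le(1+|x-y_i|)(1+|x-y_j|)$. So $D_iw$ and its first two $x$-derivatives are bounded by $C(1+|x-y_i|)W$.

\begin{lem}\label{Lw}
We have $|P_0(w)|\le C\e^{\alpha\beta/3}W$ and $|P_0'(w)D_iw|\le C\e^{\alpha\beta/3}(1+|x-y_i|)W$.
\end{lem}

\begin{proof}
Let $y_k$ be nearest to $x$. Then
\[
|P_0(w)|=\Big|\mathcal N(w)-\mathcal N(U_k)-\sum_{j\ne k}\mathcal N(U_j)\Big|\le CW^\alpha W^*\le C(W^*)^\alpha W .
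\]
Since $P_0'(U_j)\nabla U_j=0$, we also have $P_0'(w)D_iw=\sum_j(P_0'(w)-P_0'(U_j))D_iU_j$. The coefficients of $P_0'(w)-P_0'(U_j)$ are $O((W^*)^\alpha)$ for $j=k$ and $O(W^\alpha)$ for $j\ne k$. So the sum is at most $C(1+|x-y_i|)(W^*)^\alpha W$. Both claims now follow from \eqref{W}.
\end{proof}

\section{Reduction for the nonautonomous case}

Choose a vector field $Z(x)=z(|x|)x\in C_0^\infty(\R^N;\R^N)$ with $\int Z\otimes\nabla U=\mathrm{Id}$, and put $Z_k=Z(\cdot-y_k)$. Note that $\int UZ=0$.

\begin{lem}\label{Llin}
Let $\varpi=\omega$ or $\varpi=\omega_i$. For data $(g,b)$ of finite norm, the problem
\[
P'(w)\varphi-\sum_kc_k\cdot Z_k=g,\qquad\int\varphi Z_k=b_k\quad(1\le k\le K)
\]
has a unique solution of finite norm, and $\|\varphi\|_{2,\varpi}+\|c\|_\varpi\le C(\|g\|_{0,\varpi}+\|b\|_\varpi)$.
\end{lem}

\begin{proof}
The equation gives $\|c\|_\varpi\le C(\|\varphi\|_{2,\varpi}+\|g\|_{0,\varpi})$, so it suffices to estimate $\varphi$. Suppose that, along a sequence $\e\to0$, we have $\|\varphi\|_{2,\varpi}=1$ while the data tend to zero. Choose $x_\e$ with $\|\varphi\|_{W^{2,2N}(B_1(x_\e))}\ge\varpi(x_\e)/2$. Along a subsequence, $\varphi(x_\e+\cdot)/\varpi(x_\e)$ converges in $C^1_{loc}$ to a function $\varphi_\infty$. By interior estimates the convergence also holds in $W^{2,2N}_{loc}$, so $\varphi_\infty\ne0$.

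Suppose that $\rho(x_\e)$ is bounded. After a translation, $\varphi_\infty$ decays exponentially, and
\[
P_0'(U)\varphi_\infty=c\cdot Z,\qquad\int\varphi_\infty Z=0 .
\]
Testing with $\nabla U$ gives $c=0$. By $(U)$ and the choice of $Z$, we get $\varphi_\infty=0$.

Suppose that $\rho(x_\e)\to\infty$. Then $\Delta\varphi_\infty=V_*\varphi_\infty$, where $V_*=\lim V(\e x_\e)$. If $\e x_\e\to0$, then $V_*=1$ and $|\varphi_\infty|\le C(1+|x|)e^{\mu|x|}$. Otherwise $\rho(x_\e)\ge c/\e$ along a subsequence, and the same bound holds with $\nu<\sqrt{V_*}$ in place of $\mu$. In both cases the maximum principle gives $\varphi_\infty=0$. These contradictions prove the estimate.

For fixed $\e$ and $Y$, the operator $P'(w)$ is a compact perturbation of $-\dv(D^2\cL(\nabla w)\nabla\,\cdot)+V_\e$. The latter is invertible between our spaces, because it is coercive, its leading coefficients tend to the identity at infinity, and $\nu^2<\inf V$. So the problem is Fredholm of index zero, and existence follows from the estimate.
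\end{proof}

\begin{lem}\label{Lred}
There is a $C^1$ map $Y\mapsto(u_Y,c)$ such that
\begin{equation}\label{proj}
P(u_Y)=\sum_kc_k\cdot Z_k,\qquad\int u_YZ_k=0\quad(1\le k\le K),
\end{equation}
and $\varphi=u_Y-w$ satisfies $\|\varphi\|_{2,\omega}\le C\eta$ and $\|D_i\varphi\|_{2,\omega_i}\le C\eta$ for all $i$.
\end{lem}

\begin{proof}
By Lemma \ref{Lw}, \eqref{W} and \eqref{Ve}, both $\|P(w)\|_{0,\omega}$ and $\max_k|\int wZ_k|$ are $O(\e^{\alpha\beta/3})$. Since $\omega\le1$, for $\|\varphi\|_{2,\omega}\le1$ and either weight $\varpi$ we have
\begin{equation}\label{hol}
\|(P'(w+\varphi)-P'(w))v\|_{0,\varpi}\le C\|\varphi\|_{2,\omega}^\alpha\|v\|_{2,\varpi}.
\end{equation}
Lemma \ref{Llin} and the contraction principle give a solution of \eqref{proj} with
\[
\|\varphi\|_{2,\omega}+\|c\|_\omega\le C\e^{\alpha\beta/3}=C\eta^{1/\alpha},
\]
which is unique in a ball of fixed radius. By \eqref{hol}, Lemma \ref{Llin} remains true with $P'(u_Y)$ in place of $P'(w)$. The implicit function theorem shows that the solution is $C^1$ in $Y$. Differentiating the equation in $x$ and using interior estimates, we see that $\|\nabla u_Y\|_{2,\omega}<\infty$.

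Write $u=u_Y$ and apply $D_i$ to \eqref{proj}. This gives
\begin{gather*}
P'(u)D_i\varphi-\sum_k\dot c_k\cdot Z_k=\sum_kc_k\cdot D_iZ_k-(D_iV_\e)G'(u)-P'(u)D_iw,\\
\int(D_i\varphi)Z_k=-\int\varphi\,D_iZ_k-\sum_{j\ne k}\int(D_kU_j)Z_k .
\end{gather*}
Here $|D_iZ_k|\le Cr_{ik}$, and
\[
P'(u)D_iw=(P'(u)-P'(w))D_iw+(V_\e-1)G''(w)D_iw+P_0'(w)D_iw .
\]
By \eqref{hol}, \eqref{W}, \eqref{Ve} and Lemma \ref{Lw}, both right-hand sides are $O(\eta)$ in the norms with weight $\omega_i$. Lemma \ref{Llin} completes the proof.
\end{proof}

The following proposition is the only information about the differential equation that we need later.

\begin{prop}\label{Pforce}
The function $E(Y)=I_\e(u_Y)$ is $C^1$. If $\nabla E(Y)=0$, then $u_Y$ is a positive solution of \eqref{P}. Moreover,
\[
-\nabla_{y_i}E=\sum_{j\ne i}F_{ij}+B_i,\qquad F_{ij}=\psi(r_{ij})\frac{y_j-y_i}{r_{ij}}+R_{ij},\qquad R_{ji}=-R_{ij},
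\]
where $R_{ij}$ and $B_i$ are $C^1$ functions of $Y$ which satisfy
\begin{gather}
|R_{ij}|+|\dot R_{ij}|\le\e^{\beta'}e^{-\min\{r_{ij},10\Lambda\}},\label{Rij}\\
B_i=m\e^2Ay_i+o(\e^2L),\qquad\dot B_i=m\e^2A\dot y_i+o(\e^2L).\label{Bi}
\end{gather}
\end{prop}

\begin{proof}
Write $u=u_Y$. We divide the proof into three steps.

\medskip\noindent\textbf{Step 1: Critical points.}
Differentiating the constraints in \eqref{proj} gives $\int Z_k\otimes\nabla_{y_i}u=-\delta_{ik}\int Z_i\otimes\nabla u$. Therefore
\begin{equation}\label{gradE}
-\nabla_{y_i}E=\int(c_i\cdot Z_i)\nabla u=\int\chi_iP(u)\nabla u .
\end{equation}
Since $\int Z_i\otimes\nabla u=\mathrm{Id}+o(1)$, at a critical point all the $c_i$ vanish, and $P(u)=0$. Testing with $\min\{u,0\}$ shows that $u\ge0$, and the strong maximum principle gives $u>0$. Also $u\in W^{1,\Phi}(\R^N)$, because $u$ and $\nabla u$ decay exponentially.

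\medskip\noindent\textbf{Step 2: Pair forces.}
Consider the stress tensors
\begin{align*}
S&=\nabla u\otimes\nabla\cL(\nabla u)-\big(\cL(\nabla u)+V_\e G(u)-F(u)\big)\mathrm{Id},\\
S_0&=\nabla w\otimes\nabla w-\tfrac12\big(|\nabla w|^2+w^2\big)\mathrm{Id}.
\end{align*}
They satisfy $\dv S=-P(u)\nabla u-G(u)\nabla V_\e$ and $\dv S_0=-\sum_jh_j\nabla w$. Put $B_i=-\int\chi_iG(u)\nabla V_\e$. Then \eqref{gradE} becomes
\[
-\nabla_{y_i}E=\int(S-S_0)\nabla\chi_i+\int\chi_i\sum_jh_j\nabla w+B_i .
\]
Now use the identities
\[
\nabla\chi_i=\sum_j(\chi_j\nabla\chi_i-\chi_i\nabla\chi_j),\qquad\chi_i\sum_jh_j=h_i+\sum_j(\chi_ih_j-\chi_jh_i).
\]
Together with $\int h_i\nabla U_i=0$ and Lemma \ref{LU}, they give the stated formula with
\[
R_{ij}=\int(S-S_0)(\chi_j\nabla\chi_i-\chi_i\nabla\chi_j)+\int(\chi_ih_j-\chi_jh_i)\nabla w .
\]
This expression is antisymmetric in $i$ and $j$.

Let $\bar r=\min\{r_{ij},10\Lambda\}$. On $\supp\chi_i\cap\supp\chi_j$ we have $\rho\ge r_{ij}/2-1$ by \eqref{supp}, and hence $\omega^\alpha\le C\eta$. When $V_\e$ is replaced by $1$, the tensor $S$ is a $C^{2,\alpha}$ function of $(u,\nabla u)$, and its second-order Taylor polynomial at $0$ is the quadratic expression defining $S_0$. So Lemma \ref{Lred} and \eqref{Ve} give, on this set,
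\[
|S-S_0|+|D_i(S-S_0)|\le C\eta(1+|x-y_i|)^2\omega^2 .
\]
By \eqref{supp}, the first integral in $R_{ij}$ and its derivative are therefore at most
\[
C\eta\Lambda^Ce^{-\mu\bar r}\le C\Lambda^C\e^{2\beta'}e^{-\bar r}.
\]
On $\supp\chi_i$ we have $|x-y_j|\ge|x-y_i|-1$, hence $|x-y_j|\ge(r_{ij}-1)/2$. There $\chi_ih_j\nabla w$ and $D_i(\chi_ih_j\nabla w)$ are bounded by
\[
C(1+|x-y_j|)^Ce^{-(1+\alpha)|x-y_j|-|x-y_i|}\le Ce^{-r_{ij}}(1+|x-y_j|)^Ce^{-\alpha|x-y_j|}.
\]
Their integrals are at most $C\eta e^{-r_{ij}}$. The term $\chi_jh_i\nabla w$ is treated in the same way, using $D_j$. This proves \eqref{Rij}.

\medskip\noindent\textbf{Step 3: The force of the potential.}
The functions $\chi_iG(u)$ and $D_i(\chi_iG(u))$ are bounded by $Ce^{-\nu|x-y_i|}$. After translation by $y_i$, they converge locally uniformly to $G(U)$ and to $0$ respectively; here we use $D_iU_i=0$. We also have
\[
\nabla V_\e(x)=-\e^2Ay_i+o(\e^2L)+O(\e^2|x-y_i|).
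\]
Dominated convergence gives the first formula in \eqref{Bi}. It gives the second as well, because
\[
\dot B_i=-\int D_i(\chi_iG(u))\nabla V_\e-\e^2\int\chi_iG(u)\,D^2V(\e x)\dot y_i .\qedhere
\]
\end{proof}

\section{Multiplicity of solutions to \eqref{P}}

\subsection{Preliminary results}

We first solve the limit problem for a heavy chain. Choose coordinates in which $A$ is diagonal, with eigenvalues $a_1\ge a_2\ge\dots\ge a_N$ and basis $\mathbf e_1,\dots,\mathbf e_N$. By assumption $a_2>0$, and no $a_j$ vanishes.

A \emph{net} consists of one or three \emph{arms}. On each arm, which is an interval $[0,l]$, we have a curve $\gamma$ and a tension $p$, with values in $\R^N$, such that
\begin{equation}\label{net}
\gamma'=\hat p,\qquad p'=-A\gamma,\qquad\gamma(0)=\xi .
\end{equation}
The \emph{root} $\xi$ is the same for all arms. We allow two kinds of nets.
\begin{itemize}
\item A \emph{ring} has one arm, with $\gamma(l)=\gamma(0)$ and $p(l)=p(0)$. We then put $\sigma(s)=1$.
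\item A \emph{tripod} has three arms. On each of them $p(l)=0$, and the three vectors $p(0)$ have sum zero. We then put $\sigma(s)=l-s$.
\end{itemize}
In both cases we require that $q=p/\sigma$ be continuous and nowhere zero on the closed arms.

A \emph{Jacobi field} is a solution $(\dot\gamma,\dot p)$, with $\dot p=O(\sigma)$, of
\[
\dot\gamma'=\dot p^\perp/|p|,\qquad\dot p'=-A\dot\gamma,
\]
which satisfies the same linear conditions at the endpoints. Here $\perp$ denotes the component orthogonal to $p$. Let $\mathcal G$ be the compact group of orthogonal matrices commuting with $A$, and let $\mathfrak g$ be its Lie algebra. The net is \emph{nondegenerate} if every Jacobi field has the form $(\Omega\gamma,\Omega p)$ with $\Omega\in\mathfrak g$.

\begin{prop}\label{Pnet}
For every $H>1$ there is a nondegenerate net without self-intersections such that $A\xi\ne0$ and, on the first arm,
\begin{equation}\label{normal}
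|\widehat{A\xi}\cdot\gamma'(0)|<\frac1{2H}.
\end{equation}
If it is a tripod, any two arms meet at an angle greater than $\pi/3$.
\end{prop}

\begin{proof}
\textbf{Case 1: $a_1=a_2$.} Take the ring $\gamma(s)=\cos s\,\mathbf e_1+\sin s\,\mathbf e_2$, with $p=a_1\gamma'$ and $l=2\pi$. The left side of \eqref{normal} vanishes.

Consider a Jacobi field. For $j\ge3$, the component $\dot\gamma_j$ is a $2\pi$-periodic solution of $a_1\dot\gamma_j''+a_j\dot\gamma_j=0$. Since $0\ne a_j\le a_1$, it vanishes unless $a_j=a_1$. In that case it is generated by rotations in the planes $(1,j)$ and $(2,j)$.

Since $\dot\gamma'\cdot\gamma'=0$, the planar part has the form
\[
\dot\gamma=v\gamma'-v'\gamma,\qquad\dot p=a_1\big(\varsigma\gamma'-(v''+v)\gamma\big),
\]
with periodic functions $v$ and $\varsigma$. The equation $\dot p'=-a_1\dot\gamma$ gives $\varsigma'=v''$ and $\varsigma=-v'''-2v'$. Hence $v''''+3v''=0$. So $v$ is constant, and the planar part is a rotation.

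\medskip\noindent\textbf{Case 2: $a_1>a_2$.} For $b\in\R$, let $\zeta_b$ be the solution on $(-1,1]$ of Legendre's equation
\[
((1-t^2)\zeta')'+2b\zeta=0
\]
with $\zeta_b(1)=1$. Every solution which is bounded near $t=1$ is a multiple of $\zeta_b$. We use two facts.
\begin{itemize}
\item[(a)] If $b<1$, then $\zeta_b>0$ on $[0,1]$. Indeed, $[(1-t^2)(t\zeta_b'-\zeta_b)]'=2(1-b)t\zeta_b$. If $t_1\ge0$ were the largest zero, integration over $[t_1,1]$ would give $-(1-t_1^2)t_1\zeta_b'(t_1)>0$, which is impossible.
\item[(b)] If $\zeta_b(0)=0$, then $\zeta_b$ is odd and bounded, so it is a Legendre polynomial of odd degree. Hence $b=1$ or $b\ge6$.
\end{itemize}

\emph{Two long arms.} Consider \eqref{net} on $[0,1]$, with $p(1)=0$ and with $\xi$ prescribed. It is equivalent to
\[
q(s)=\frac1{1-s}\int_s^1A\gamma,\qquad\gamma(s)=\xi+\int_0^s\hat q .
\]
For $\xi=0$ we have the solution $\gamma=s\mathbf e_1$, $p=\frac{a_1}2(1-s^2)\mathbf e_1$. The linearization in $q\in L^\infty$ is the identity plus a compact operator. For a solution of the linearized equations, $\dot\gamma_1$ is constant, and $\dot\gamma_j$ is a multiple of $\zeta_{a_j/a_1}$ when $j\ge2$. By (a), $\dot\gamma(0)=0$ forces $\dot\gamma=0$, and then $\dot p=0$. So the solution continues uniquely and smoothly to all small $\xi$. The same holds for the solution $\gamma=-s\mathbf e_1$.

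Let $\Theta(\xi)$ be the sum of the two vectors $p(0)=\int_0^1A\gamma$. The map $\Theta$ commutes with all coordinate reflections. Thus $\Theta(-\delta\mathbf e_2)$ is parallel to $\mathbf e_2$, and $D\Theta(-\delta\mathbf e_2)$ is diagonal, with entries $\pi_j+O(\delta)$, where
\[
\pi_1=2a_1,\qquad\pi_j=\frac{2a_j}{\zeta_{a_j/a_1}(0)}\int_0^1\zeta_{a_j/a_1}\quad(j\ge2).
\]
By (a), no $\pi_j$ vanishes, and $\pi_2>0$.

\emph{A short third arm.} Let $\xi=-\delta\mathbf e_2$, and on $[0,\theta]$ put
\[
\gamma=(s-\delta)\mathbf e_2,\qquad p=\frac{a_2}2(\theta-s)(\theta+s-2\delta)\mathbf e_2 .
\]
The condition at the root is $\Theta(-\delta\mathbf e_2)+\frac{a_2}2\theta(\theta-2\delta)\mathbf e_2=0$. For small $\theta>0$ it has a solution
\[
\delta=\frac{a_2\theta^2}{2\pi_2}+O(\theta^3)\in(0,\theta/2).
\]
We obtain a tripod with $A\xi=-a_2\delta\mathbf e_2\ne0$. As $\theta\to0$, the tangent vectors of its arms tend uniformly to $\mathbf e_1$, $-\mathbf e_1$ and $\mathbf e_2$. This gives all the geometric properties.

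\emph{Nondegeneracy.} A Jacobi field is determined on the long arms by the displacement $\dot\xi$ of the root. On the short arm its components decouple, and they must satisfy $\dot p(0)+D\Theta(\xi)\dot\xi=0$. The component $\dot\gamma_2$ is constant, with $(a_2\theta+\pi_2+O(\delta))\dot\gamma_2=0$, so it vanishes.

Let $j\ne2$. In the variable $t=(s-\delta)/(\theta-\delta)$, the component $\dot\gamma_j$ is a multiple of $\zeta=\zeta_{a_j/a_2}$. The root corresponds to
\[
t_0=-\frac{\delta}{\theta-\delta}=-\frac{a_2\theta}{2\pi_2}+O(\theta^2).
\]
The multiple can be nonzero only if
\[
\mathcal D_j:=\frac{a_2}2(\theta-\delta)(1-t_0^2)\zeta'(t_0)+(\pi_j+O(\delta))\zeta(t_0)=0 .
\]
If $a_j=a_2$, the rotation in the plane $(2,j)$ accounts for this one-dimensional space of fields. If $\zeta(0)\ne0$, then $\mathcal D_j\ne0$ for small $\theta$. By (b), the only case left is $j=1$, with $\zeta(0)=0$ and $b:=a_2/a_1\le1/6$. Then $\zeta'(0)\ne0$ and
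\[
\mathcal D_1=\frac{a_2\theta}2\zeta'(0)\Big(1-\frac{\pi_1}{\pi_2}\Big)+O(\theta^2).
\]
From $(1-t^2)\zeta_b'=2b\int_t^1\zeta_b$ we get $0\le\zeta_b'\le2b\zeta_b(1)$ on $[0,1]$. Hence $\zeta_b\le\frac32\zeta_b(0)$ there, and $\pi_2\le3a_2<\pi_1$. So $\mathcal D_1\ne0$ for small $\theta$, and the tripod is nondegenerate.
\end{proof}

Fix such a net, and let $J$ be the disjoint union of its arms. We write its equations as $\cF=0$ in the Banach space $X$ of quadruples
\[
z=(\xi,\tau,q,q^*),\qquad\xi,\tau\in\R^N,\quad q\in L^\infty(J;\R^N),\quad q^*=(q_j^*)_{j\ge0}\in\ell^\infty(\R^N).
\]
For a tripod we require $\tau=0$. The sequence $q^*$ will describe the satellites.

Assume that $|q|$ is bounded away from zero. Let $g(z)$ be the mean of $\hat q$ for a ring, and let $g(z)=0$ for a tripod. On each arm put $\gamma_z(s)=\xi+\int_0^s(\hat q-g(z))$. For $\Omega\in\mathfrak g$ and $A_\Omega=A+\Omega$, define
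\[
\cF(z,\Omega)=\Big(\int_JA_\Omega\gamma_z,\quad g(z),\quad q(s)-\frac1{\sigma(s)}\Big(\tau+\int_s^lA_\Omega\gamma_z\Big),\quad(q_j^*-A_\Omega\xi)_j\Big)\in X .
\]
Our net gives a zero $(z^0,0)$ of $\cF$, with $\tau=p(l)$ and $q_j^*=A\xi$. The orbit $\cZ=\mathcal Gz^0$ is a compact manifold whose points are also nets with the properties in Proposition \ref{Pnet}.

For $z\in\cZ$ and $\Omega\in\mathfrak g$, the conditions $\Omega\gamma_z=0$, $\Omega q=0$ and $\Omega z=0$ are equivalent, by \eqref{net}. Let $\mathfrak m_z$ be the orthogonal complement in $\mathfrak g$ of the matrices satisfying them. Then $T_z\cZ=\mathfrak m_zz$, and
\[
X_z=\Big\{\dot z\in X:\int_J\dot q\cdot\Omega q=0\text{ for all }\Omega\in\mathfrak g\Big\}
\]
is a closed complement of $T_z\cZ$. Both $\mathfrak m_z$ and $X_z$ depend smoothly on $z$.

\begin{lem}\label{Liso}
For every $z\in\cZ$, the map $D\cF(z,0):X_z\times\mathfrak m_z\to X$ is an isomorphism.
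\end{lem}

\begin{proof}
The map $\dot z\mapsto\dot\gamma$ is compact from $X$ to $C(J)$. So $D_z\cF$ is the identity plus a compact operator. As $\dim\mathfrak m_z=\dim\cZ$, the map in the statement has index zero.

Let $(\dot z,\Omega)$ be in its kernel, and put $\dot p=\sigma\dot q$. Then $\dot\gamma'=\dot p^\perp/|p|$ and $\dot p'=-A\dot\gamma-\Omega\gamma$, and the endpoint conditions hold. Since $(\Omega\gamma,\Omega p)$ is a Jacobi field,
\[
(\dot p\cdot\Omega\gamma-\Omega p\cdot\dot\gamma)'=-|\Omega\gamma|^2 .
\]
On integrating over $J$, the boundary terms cancel. Thus $\Omega\gamma=0$, and so $\Omega=0$. Now nondegeneracy gives $\dot z\in T_z\cZ\cap X_z=\{0\}$.
\end{proof}

\subsection{Chains with satellites}

Fix $\lambda\in(0,1)$, and set
\[
H=\frac{2-\lambda}{2-2\lambda},\qquad\beta=\frac{1-\lambda}2,\qquad n=\e^{-\lambda},\qquad k=\lfloor n/\Lambda\rfloor .
\]
Fix an integer $Q>H$, take the net given by Proposition \ref{Pnet} for this $H$, and let $C_0=1+\max|\gamma|$. Let $d$ be the large solution of $\psi(d)=m\e^2n^2d$, and put
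\[
L=nd,\qquad T=\psi(d)=m\e^2Ln .
\]
Below, $\psi^{-1}$ is the inverse of $\psi$ near infinity. By Lemma \ref{LU}, $\log\psi(r)\sim-r$. Therefore
\begin{equation}\label{scales}
d/\Lambda\to2-2\lambda,\qquad\psi^{-1}(T/n)/d\to H,\qquad\Lambda\le L\le\e^{\beta-1}.
\end{equation}

A \emph{pattern} is a sequence $\mathbf b=(b_1,\dots,b_k)\in\{2,3\}^k$. To each pattern we attach an oriented graph. Divide each arm $[0,l]$ into $\lfloor ln\rfloor$ equal cells. These cells, oriented by increasing $s$, are the \emph{frame edges}, and their endpoints are the \emph{frame vertices}. The initial points of the arms are identified to a single vertex, the root. In a ring the final point is also identified with the root.

Number the vertices of the first arm from the root. For $0\le j\le k$, add an edge going from the vertex with number $k+Q(b_1+\dots+b_j)$ to a new vertex, the $j$-th \emph{satellite}. All these numbers lie between $k\to\infty$ and $(3Q+1)k=o(n)$. The total number $K_\e$ of vertices is $O(n)$ and does not depend on $\mathbf b$.

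Let $s_i\in J$ be the parameter of a frame vertex $i$, and let $s_i=0$ for a satellite. For an edge $e$, let $\mathcal V_e$ be the set of vertices beyond $e$, including its endpoint and the satellites attached further on. For this purpose the root of a ring is regarded as its last vertex. Define $\sigma_e$ and $q_e$ as follows.
\begin{itemize}
\item For a frame edge, $q_e$ is the mean of $q$ over the cell $e$. In a ring, $\sigma_e=1$. In a tripod, $n\sigma_e$ is the number of frame vertices in $\mathcal V_e$.
\item For the edge of the $j$-th satellite, $q_e=q_j^*$ and $\sigma_e=1/n$.
\end{itemize}
For $z$ near $\cZ$, put
\[
\ell_e=\psi^{-1}(T\sigma_e|q_e|).
\]
For a ring, let $g_\e(z)$ be the average of $\ell_e\hat q_e/d$ over the frame edges. For a tripod, let $g_\e(z)=0$. We define a configuration $Y(z)$, indexed by the vertices, by placing the root at $L\xi$ and giving the edge $e$ the vector
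\[
\ell_e\hat q_e-d\,g_\e(z)\quad\text{(frame edges)},\qquad\ell_e\hat q_e\quad\text{(satellite edges)}.
\]
The correction $g_\e$ makes the ring close up.

In the rest of this section we consider arbitrary sequences
\begin{equation}\label{seq}
\e\to0,\qquad z_\e\to z\in\cZ\text{ in }X,\qquad\Omega_\e\to0,
\end{equation}
with arbitrary patterns. We write $Y=Y(z_\e)$ and $\gamma=\gamma_z$. Given $\dot z$ with $\|\dot z\|\le1$, let $\dot Y$ be the derivative of $Y(\cdot)$ at $z_\e$, and $\dot\gamma$ the derivative of $z\mapsto\gamma_z$ at $z$, in the direction $\dot z$. Graph distance is denoted by $\dist$.

\begin{lem}\label{Lgeo}
There is $c>0$ such that the following hold for small $\e$, uniformly in the indices and in $\dot z$.
\begin{itemize}
\item[(i)] $y_i/L=\gamma(s_i)+o(1)$ and $\dot y_i/L=\dot\gamma(s_i)+o(1)$.
\item[(ii)] $r_{ij}\ge cd\dist(i,j)$.
\item[(iii)] If $\dist(i,j)\ge2$, then $r_{ij}\ge\ell_e+cd$ for every edge $e$ of a shortest path from $i$ to $j$.
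\end{itemize}
Moreover, $Y$ is admissible and $c\dot Y$ is tame.
\end{lem}

\begin{proof}
The numbers $|q_e|$ stay between two positive constants, and $1/n\le\sigma_e\le C$. By Lemma \ref{LU} and \eqref{scales},
\[
|\ell_e-d|\le C(1+|\log\sigma_e|),\qquad d-C\le\ell_e\le(H+o(1))d,\qquad|\dot\ell_e|\le C,
\]
and $\ell_e/d\to H$ for satellite edges. The average of $|\log\sigma_e|$ over the frame edges is bounded. The limit $q$ is continuous on each arm, so $q_e=q(s)+o(1)$ for $s\in e$. Summing the edge vectors and their derivatives, we obtain (i). We also obtain $g_\e(z_\e)\to0$ and $Dg_\e(z_\e)\to Dg(z)$. In particular each edge has length $\ell_e+o(d)$.

It suffices to check (ii) and (iii) along a subsequence of any given sequence of pairs $(i,j)$. If $\dist(i,j)\ge c'n$ for some $c'>0$, they follow from (i), because the net has no self-intersections.

Suppose that $\dist(i,j)\to\infty$ and $\dist(i,j)=o(n)$. Apart from at most two satellite edges, the shortest path consists of one or two stretches, and on each stretch the directions of the edges converge to a single vector. Two stretches are needed only at the root of a tripod, where the arms leave in different directions. This gives (ii), and (iii) follows since $r_{ij}/d\to\infty$.

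Suppose finally that $\dist(i,j)$ is bounded. After translation and division by $d$, the path converges to a part of one of the following figures.
\begin{itemize}
\item Points on a line, with gaps at least $1$. Here the distance between nonadjacent points exceeds each gap between them by at least $1$.
\item Three rays with unit gaps, meeting at angles greater than $\pi/3$. Here all edges have length $1$, and nonadjacent points are at distance greater than $1$.
\item The points $a\gamma'(0)$, $a\in\mathbb Z$, with satellites displaced by $H\widehat{A\xi}$ from points at least $2Q$ apart. Two satellites are at distance at least $2Q>H$. The squared distance from a satellite to the point $a\neq0$ steps away from its point of attachment is
\[
H^2+a^2-2aH\,\widehat{A\xi}\cdot\gamma'(0),
\]
which exceeds $H^2$ by \eqref{normal}.
\end{itemize}
This proves (ii) and (iii).

Admissibility follows from (i), (iii) and $d\sim4\beta\Lambda$. The derivative of each edge vector is $O(d)$. Hence $|\dot y_i-\dot y_j|\le Cd\dist(i,j)\le Cr_{ij}$ and $|\dot y_i|\le CL$, which gives the last claim after decreasing $c$.
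\end{proof}

We now send all the unwanted forces along the edges of the graph. Put $F^*_{ij}=R_{ij}$ if $i$ and $j$ are adjacent, and $F^*_{ij}=F_{ij}$ otherwise. Fix a shortest path for each unordered pair of vertices. Let $\cR_e$ be the sum of $F^*_{ij}$ over the pairs whose path contains $e$, each pair being ordered so that the path from $i$ to $j$ crosses $e$ in the positive direction.

If $g_\e(z)=0$, the main term of the force along an edge $e$ is exactly $T\sigma_eq_e$. Since $F^*_{ij}=-F^*_{ji}$, we then have
\begin{equation}\label{div}
\sum_{j\ne i}F_{ij}=\sum_{e\text{ leaving }i}t_e-\sum_{e\text{ entering }i}t_e,\qquad t_e:=T\sigma_eq_e+\cR_e .
\end{equation}
Put $B_i^\Omega=B_i+m\e^2\Omega y_i$. Define a $C^1$ map $\cF_\e(z,\Omega)\in X$ as follows. Its first two components are $T^{-1}\sum_iB_i^\Omega$ and $g_\e(z)$. Its third component is
\[
q(s)-\frac1{T\sigma_e}\Big(T\tau+\sum_{i\in\mathcal V_e}B_i^\Omega-\cR_e\Big)\qquad\text{for $s$ in the cell $e$}.
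\]
For $j\le k$, the $j$-th entry of its fourth component is $q_j^*-\frac nT(B_i^\Omega-\cR_e)$, where $i$ is the $j$-th satellite and $e$ is its edge. For $j>k$ the entry is $q_j^*-A_\Omega\xi$.

At a zero of $\cF_\e$, we have $g_\e=0$ and $\sum_iB_i^\Omega=0$. Also $t_e=T\tau+\sum_{i\in\mathcal V_e}B_i^\Omega$ on frame edges, and $t_e=B_i^\Omega$ on the edge of a satellite $i$. So the right side of \eqref{div} equals $-B_i^\Omega$ at every vertex. By Proposition \ref{Pforce},
\begin{equation}\label{zero}
\cF_\e(z,\Omega)=0\quad\Longrightarrow\quad\nabla_{y_i}E(Y(z))=m\e^2\Omega y_i\quad\text{for all }i .
\end{equation}

\begin{lem}\label{Lconv}
Along every sequence \eqref{seq}, $\cF_\e(z_\e,\Omega_\e)\to0$, and $D\cF_\e(z_\e,\Omega_\e)\to D\cF(z,0)$ in operator norm.
\end{lem}

\begin{proof}
We first show that, uniformly in $e$ and $\dot z$,
\begin{equation}\label{Re}
|\cR_e|+|\dot\cR_e|=o(T\sigma_e).
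\end{equation}
Note that $T\sigma_e=e^{-\ell_e+o(\Lambda)}$ and $T\sigma_e\ge T/n\ge\e^2$. We use \eqref{Rij} and Lemma \ref{Lgeo}.

There are $O(n^2)$ pairs with $r_{ij}>10\Lambda$. Each of them contributes at most $\e^9$, so together they contribute $O(\e^7)$. By Lemma \ref{Lgeo}(ii), only boundedly many pairs with $r_{ij}\le10\Lambda$ have a path through $e$. The endpoints of $e$ contribute at most $\e^{\beta'}e^{-\ell_e+o(\Lambda)}$. Each of the other pairs contributes at most $e^{-\ell_e-cd+o(\Lambda)}$, by Lemma \ref{Lgeo}(iii). This proves \eqref{Re}.

Next, $T/n=m\e^2L$. So \eqref{Bi} and Lemma \ref{Lgeo}(i) give, for $|\dot\Omega|\le1$,
\[
\frac nTB_i^{\Omega_\e}=A\gamma(s_i)+o(1),\qquad\frac nT\dot B_i^{\Omega_\e}=A\dot\gamma(s_i)+\dot\Omega\gamma(s_i)+o(1).
\]
The functions $\gamma$ and $\dot\gamma$ lie in a bounded set of Lipschitz functions. Uniformly for $v$ in such a set and for $s$ in a frame edge $e$,
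\[
\frac1{n\sigma_e}\sum_{i\in\mathcal V_e}v(s_i)=\frac1{\sigma(s)}\int_s^lv+o(1),\qquad\#\mathcal V_e\le Cn\sigma_e .
\]
Indeed, the frame vertices give a Riemann sum for a ring and an average for a tripod. The satellites occur only where $\sigma_e$ is bounded below, and they contribute $O(k/n)$. In the same way $\frac1n\sum_iv(s_i)=\int_Jv+o(1)$.

These formulas and \eqref{Re} prove the claims for the first, third and fourth components. The second component was treated in the proof of Lemma \ref{Lgeo}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Given $\kappa\in(0,1)$, we apply the construction of Section 5 with $\lambda\in(\kappa,1)$. The proof has two parts.

\subsection{Part I: Multiplicity of solutions}

\noindent\textbf{Step 1: Every pattern gives a solution.}
The inverses in Lemma \ref{Liso} are uniformly bounded, because $\cZ$ is compact. Lemmas \ref{Lgeo} and \ref{Lconv} hold along all sequences \eqref{seq}. So, given $\delta>0$, there is $r>0$ with the following property. For all small $\e$, all patterns and all $z\in\cZ$, the map $\cF_\e$ is defined on the ball of radius $r$ about $(z,0)$, and there
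\[
\|D\cF_\e-D\cF(z,0)\|\le\delta .
\]
Moreover, $\cF_\e(z,0)\to0$ uniformly in $z$ and $\mathbf b$.

Fix $\delta$ small. The contraction principle gives, for each $z\in\cZ$, a locally unique solution
\[
(z_\e(z),\Omega_\e(z))\in(z+X_z)\times\mathfrak m_z\qquad\text{of}\qquad\cF_\e=0,
\]
which tends to $(z,0)$ uniformly in $z$ and $\mathbf b$. By the implicit function theorem, applied in local trivializations of the bundle $X_z\times\mathfrak m_z$, it is $C^1$ in $z$. Differentiate the equation along $\cZ$. Since $D_z\cF(z,0)$ vanishes on $T_z\cZ$, Lemmas \ref{Liso} and \ref{Lconv} show that $z_\e(\cdot)$ converges to the inclusion of $\cZ$ in the $C^1$ norm, uniformly in $\mathbf b$.

Choose a maximum point $z$ of the function $z\mapsto E(Y(z_\e(z)))$ on $\cZ$. We claim that $\Omega_\e(z)=0$ if $\e$ is small, whatever the pattern. If not, there is a sequence $\e\to0$ along which the matrices $\widehat\Omega_\e=\Omega_\e(z)/|\Omega_\e(z)|$ are defined. We may assume that $z\to z_*$ and $\widehat\Omega_\e\to\widehat\Omega\in\mathfrak m_{z_*}\setminus\{0\}$. Differentiate the function at its maximum in the direction $\widehat\Omega_\e z\in T_z\cZ$. By Lemma \ref{Lgeo}(i), the corresponding variation satisfies $\dot y_i/L=\widehat\Omega\gamma_{z_*}(s_i)+o(1)$. Then \eqref{zero} gives
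\[
0=\frac1{nL^2}\sum_i\widehat\Omega_\e y_i\cdot\dot y_i\longrightarrow\int_J|\widehat\Omega\gamma_{z_*}|^2>0,
\]
a contradiction.

Thus $Y=Y(z_\e(z))$ is a critical point of $E$. By Proposition \ref{Pforce}, $u_{\mathbf b}:=u_Y$ is a positive solution of \eqref{P}.

\medskip\noindent\textbf{Step 2: The solution determines the pattern.}
By Lemma \ref{Lred}, the set $\{u_{\mathbf b}>U(0)/2\}$ contains all the points $y_i$ and lies within a bounded distance of them. So the congruence class of $u_{\mathbf b}$ determines the distances $r_{ij}$, up to relabeling and up to errors $O(1)$.

Let $\varrho_i=\min_{j\ne i}r_{ij}$. By Lemma \ref{Lgeo}(iii), a point $y_j$ with $r_{ij}\le\varrho_i+O(1)$ is adjacent to $y_i$ in the graph. Frame edges with a common vertex have lengths which differ by $O(1)$, because the ratio of their weights $\sigma_e$ is bounded. Hence, if $i$ is a frame vertex, $\varrho_i-\varrho_j=O(1)$ for every such $j$. If $i$ is a satellite, then $\varrho_i-\varrho_j=(H-1+o(1))d$. The satellites can therefore be recognized from the solution.

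The $(j-1)$-th and $j$-th satellites are at distance $(Qb_j+o(1))d$. Any two nonconsecutive satellites are at distance at least $(4Q-o(1))d$. So the congruence class of $u_{\mathbf b}$ determines $\mathbf b$ up to reversal. We obtain at least $2^{k-1}$ noncongruent solutions. Since $k\sim\e^{-\lambda}/\Lambda$ and $\lambda>\kappa$, this number exceeds $\exp(\e^{-\kappa})$ for small $\e$.

\subsection{Part II: The behavior of the peaks}

Every solution $u_{\mathbf b}$ has $K_\e$ peaks. By Lemma \ref{Lred} and admissibility,
\[
\Big\|u_{\mathbf b}-\sum_iU(\cdot-y_i)\Big\|_\infty\le C\eta,\qquad r_{ij}>\beta\Lambda,\qquad|\e y_i|\le C\e^{1-\lambda}\Lambda .
\]
Returning to the original variables, we obtain the last assertions of Theorem \ref{T1}. In particular, if $x_\e$ is a global maximum point of any of these solutions, then $\e x_\e\to x_0$. \qed

\begin{proof}[Proof of Corollary \ref{C2}]
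Choose regular values $a<b'$ of $V$ in $(V_0,b)$ such that $\{V\le a\}\subset M_\delta$ and $M$ is contractible in $\{V\le b'\}$. Both sublevel sets are compact. Let $\mathcal C$ be the component of $\{V\le a\}$ which contains $M$.

Suppose that all critical points in $\{a<V<b'\}$ have index at most one. By Morse theory, $\{V\le b'\}$ is then homotopy equivalent, relative to $\{V\le a\}$, to a space obtained from $\{V\le a\}$ by attaching cells of dimension $0$ and $1$. This space retracts onto $\mathcal C$: send the other components and the $0$-cells to a point of $\mathcal C$, and the $1$-cells to paths in $\mathcal C$. Hence $M$ is contractible in $\mathcal C\subset M_\delta$, which contradicts $cat_{M_\delta}(M)\ge2$. So $V$ has a nondegenerate critical point of index at least two, and Corollary \ref{C1} applies.
\end{proof}

\end{document}
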